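\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheoremstyle{ForIntro}{.6em}{.6em}{\itshape}{}{\bfseries}{.}{ }{\thmname{#1}\thmnote{ #3}}
\theoremstyle{ForIntro}
\newtheorem*{TheoremIntro}{Theorem}

\newcommand{\sSO}{\mathsf{SO}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\Prym}{\mathsf{Prym}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Oo}{\mathcal O}
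\newcommand{\Xx}{\mathcal X}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\git}{/\!\!/}

\title[The exotic $\sSO(n,n+1)$ components]{A short construction of the exotic components of the $\sSO(n,n+1)$-character variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collier proved that, for each integer $0<d\leq n(2g-2)$, the $\sSO(n,n+1)$-character variety of a closed surface of genus $g\geq2$ has a smooth component which is the product of a space of holomorphic differentials and a vector bundle over a symmetric product of the surface. He also described $2^{2g+1}-1$ singular components. We give a short proof of these theorems. All of the components are cut out by one condition on the Higgs bundle $(V,W,\eta)$, namely that $V\otimes K^{1-n}$ has a nonzero section, up to a twist of order two. This condition is closed by semicontinuity, and it is open by the implicit function theorem for $n$ quadrics in $\C^n$. The parameterization is obtained by applying powers of the Higgs field to the section.
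\end{abstract}
\maketitle

\section{Introduction}

Higgs bundles allow one to write down some components of character varieties explicitly. Hitchin found that the components with nonzero Euler class for $\mathsf{PSL}(2,\R)$ are vector bundles over symmetric products of the surface \cite{Hit87}, and that every split real group has a component which is a vector space of holomorphic differentials \cite{Hit92}. For $\sSO(n,n+1)$, Collier \cite{Col} discovered a family of components which combines the two descriptions. For $n=2$ they correspond to Gothen's components \cite{Got}, and for $n\geq3$ they are not detected by the topological type of the flat bundle. The purpose of this paper is to give a simpler proof of Collier's theorem.

Throughout, $S$ is a closed oriented surface of genus $g\geq2$ with fundamental group $\Gamma$, and $\Xx(\sSO(n,n+1))$ is the space of reductive representations $\Gamma\to\sSO(n,n+1)$ up to conjugation. For a Riemann surface structure $X$ on $S$ with canonical bundle $K$, we write
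\[\Bb=\bigoplus_{j=1}^{n-1}H^0(K^{2j})~.\]

\subsection{The components}
The main result is \cite[Theorem 4.11]{Col}.

\begin{TheoremIntro}[\ref{THM smooth}]
Let $n\geq1$ and $0<d\leq n(2g-2)$. Then $\Xx(\sSO(n,n+1))$ has a smooth connected component $\Xx_d$ in which no representation has compact Zariski closure. For every Riemann surface structure $X$ on $S$, it is diffeomorphic to $\Ff_d\times\Bb$, where $\Ff_d$ is a complex vector bundle of rank $d+(2n-1)(g-1)$ over $\Sym^{n(2g-2)-d}(X)$.
\end{TheoremIntro}

The same argument yields the singular components of \cite[Theorems 5.1 and 5.3]{Col} for $n\geq2$. One of them corresponds to $d=0$ and is built from a vector bundle over the Jacobian (Theorem \ref{THM zero}). The other $2(2^{2g}-1)$ are orbifolds built from vector bundles over Prym varieties (Theorem \ref{THM Prym}). We do not revisit the results of \cite{Col} on Zariski closures of reducible representations and on positivity.

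\subsection{An intrinsic description}
Instead of mapping a model into the moduli space and then studying the image, we define the components first and read off the model afterwards. It is convenient to use the group $\sO(n,n+1)=\sSO(n,n+1)\times\{\pm1\}$. A Higgs bundle for this group is an orthogonal bundle $E=V\oplus W$, with $V$ of rank $n$, together with a self-adjoint Higgs field $\Phi$ which exchanges $V$ and $W$. Let $\Mm$ be their moduli space.

\begin{TheoremIntro}[\ref{THM open closed}]
The subset $\Cc\subset\Mm$ on which $H^0(V\otimes K^{1-n})\neq0$ is open and closed.
\end{TheoremIntro}

Closedness is semicontinuity. For openness, a degree count shows that a nonzero section $s$ can be scaled so that
\[\ip{s}{s}=\ip{s}{\Phi^2s}=\cdots=\ip{s}{\Phi^{2n-4}s}=0\qquad\text{and}\qquad\ip{s}{\Phi^{2n-2}s}=1~.\]
At each point of $X$ these are $n$ transverse equations in $n$ unknowns. They therefore have a smooth solution for every nearby Higgs field, and differentiating them shows that this solution is holomorphic. The sections $s,\Phi s,\dots,\Phi^{2n-2}s$ then frame all of $E$ except for an orthogonal summand $U$ of rank two. Their inner products give a point of $\Bb$. The bundle $U$, with the $U$-component of $\Phi^{2n-1}s$, gives the point of $\Ff_d$.

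\subsection{Relation to earlier work}
In \cite{Col}, stability of the model is deduced from a criterion of Simpson and the $\C^*$-action. Injectivity is a computation with gauge transformations which relies on Hitchin's theorem for $\sSO(n-1,n)$. Closedness comes from properness of the Hitchin map, and openness from a dimension count, together with a computation of hypercohomology when $d=0$. The extension to $\sSO(p,q)$ in \cite{ABCGGO} also uses properness of the Hitchin map and the deformation complex, and the general Cayley correspondence of \cite{BCGGO} rests on the theory of magical $\mathfrak{sl}_2$-triples. Positivity produces components in a different way \cite{BP,GLW}, but does not give these parameterizations. The proof below needs only the general facts in Theorem \ref{THM NAH}, which the Higgs bundle proofs above also use. The Hitchin map, the $\C^*$-action, Hitchin's theorem and the dimension of the moduli space play no part in it, and no deformation complex is computed.

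Several of our ingredients have precedents. The parameters $(U,u,q)$ of Section \ref{sec normal form} are those of \cite{Col,ABCGGO}, up to a change of coordinates on $\Bb$. Our normal form is a variant of the companion matrix form of the Hitchin section, developed for classical groups by Hameister and Ng\^o \cite{HN}. The degree count is the usual one for a cyclic vector, and the definition of $\Cc$ is analogous to the characterization of opers by their Harder--Narasimhan polygon \cite{JP}. The work closest to our openness argument is that of Baraglia and Schaposnik \cite{BS}. Over generic points of the Hitchin base, they describe $(V,\Phi^2|_V)$ by a line bundle of order two on a spectral curve, and they recover Collier's Higgs bundles when it is trivial. Lemma \ref{Lemma open} expresses the same rigidity with no genericity assumption. The underlying pointwise fact, that regular elements have finite stabilizers for a split real form, goes back to Kostant and Rallis \cite{KR}. We are not aware of an earlier proof along the present lines.

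\smallskip
\noindent\textbf{Organization of the paper:} Section \ref{sec background} fixes conventions and states the background we use. Section \ref{sec sections} contains Theorem \ref{THM open closed} and the normal form. The main theorem is proved in Section \ref{sec smooth}, and the singular components are treated in Section \ref{sec singular}.

\section{Higgs bundles and character varieties}\label{sec background}

Fix a Riemann surface structure $X$ on $S$. A \emph{Higgs bundle} is a holomorphic vector bundle $E$ with a holomorphic map $\Phi:E\to E\otimes K$. Suppose $\deg E=0$. Then $(E,\Phi)$ is \emph{semistable} if every $\Phi$-invariant subbundle $F$ has $\deg F\leq0$, and \emph{stable} if the inequality is strict for $F\neq0,E$. It is \emph{polystable} if it is a direct sum of stable Higgs bundles of degree zero. In that case every invariant subbundle of degree zero has an invariant complement. An \emph{orthogonal bundle} is a holomorphic vector bundle with a nondegenerate holomorphic symmetric bilinear form $\ip{\cdot}{\cdot}$.

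\begin{Definition}
An \emph{$\sO(n,n+1)$ Higgs bundle} consists of orthogonal bundles $V$ and $W$ of ranks $n$ and $n+1$ and a holomorphic map $\eta:V\to W\otimes K$. Equivalently, it is the orthogonal sum $E=V\oplus W$ with a self-adjoint Higgs field $\Phi=\eta+\eta^*$ which exchanges the summands. We call it semistable, stable or polystable if $(E,\Phi)$ is.
\end{Definition}

For each topological type, fix the underlying smooth orthogonal bundles. Give the set of polystable structures $(\dbar_V,\dbar_W,\eta)$ on them the $C^\infty$ topology, and divide by the smooth isometries of $V$ and $W$. The disjoint union of these quotients is the moduli space $\Mm$.

The moduli space $\Mm(\sSO(n,n+1))$ is the part of $\Mm$ on which $\det E$ is trivial. There is no need to record an orientation, because the automorphism $-1$ reverses it. The map $E\mapsto(E\otimes\det E,\det E)$ is an isomorphism
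\begin{equation}\label{EQ O and SO}
\Mm\cong\Mm(\sSO(n,n+1))\times H^1(X,\Z_2)~.
\end{equation}
Thus each component of $\Mm$ is identified with a component of $\Mm(\sSO(n,n+1))$.

\begin{Remark}\label{Rem families}
If an isomorphism $\phi$ of smooth orthogonal bundles is close to being an isometry, then $\phi(\phi^*\phi)^{-1/2}$ is an isometry. Hence a continuous or smooth family of smooth orthogonal bundles is locally trivial. In particular, its topological type is locally constant, and a continuous family of polystable $\sO(n,n+1)$ Higgs bundles gives a continuous map to $\Mm$.
\end{Remark}

We use the nonabelian Hodge correspondence \cite{Hit87,Don,Cor,Sim} and the standard local structure of the two moduli spaces, in the following form. See \cite[Section 3]{GGM} for real groups, \cite{GO} for disconnected groups, and \cite[Chapter VII]{Kob} and \cite{Gol} for the local charts.

\begin{Theorem}\label{THM NAH}
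There is a homeomorphism $\Mm(\sSO(n,n+1))\cong\Xx(\sSO(n,n+1))$ with the following properties.
\begin{enumerate}
\item A representation has compact Zariski closure exactly when $\Phi=0$.
\item The stable Higgs bundles form an open subset which is a complex manifold, and holomorphic families of them give holomorphic maps to it. On this subset the homeomorphism is a diffeomorphism onto a set of smooth points.
\item Suppose that $(E,\Phi)$ is an orthogonal sum of pairwise nonisomorphic stable Higgs bundles. Then both spaces are orbifolds near this point, and the homeomorphism is a diffeomorphism of orbifolds there. A chart is given by the base of a deformation which is universal for smooth families, with the action of the finite group $\Aut(V,W,\eta)/\{\pm1\}$.
\end{enumerate}
\end{Theorem}

Part (3) is needed only for Theorem \ref{THM Prym}.

\section{Higgs bundles with a normalized section}\label{sec sections}

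\subsection{Normalized sections}
Given a Higgs bundle $(E,\Phi)$ and $s\in H^0(E\otimes K^{1-n})$, set
\[s_j=\Phi^js:K^{n-1-j}\longrightarrow E\qquad(j\geq0)~.\]
When we speak of linear independence, we regard the $s_j$ as sections of $E$ by trivializing $K$ locally. The subbundle \emph{generated} by some of them is the smallest subbundle containing their images.

\begin{Lemma}\label{Lemma degree}
Let $0\leq k\leq\infty$, let $G$ be the subbundle generated by the $s_j$ with $j<k$, and let $r$ be its rank. Then $s_0,\dots,s_{r-1}$ are generically a basis of $G$, and
\[\deg G\geq r(2n-1-r)(g-1)~.\]
\end{Lemma}
\begin{proof}
Work over the function field of $X$. If some $s_i$ lies in the span of $s_0,\dots,s_{i-1}$, then this span is $\Phi$-invariant and contains every $s_j$. This proves the first claim. Hence $s_0\wedge\cdots\wedge s_{r-1}$ is a nonzero map to $\det G$ from a line bundle of degree $(2g-2)\sum_{j<r}(n-1-j)=r(2n-1-r)(g-1)$.
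\end{proof}

Now let $E=V\oplus W$ be an $\sO(n,n+1)$ Higgs bundle and let $s\in H^0(V\otimes K^{1-n})$. Then $s_j$ lies in $V$ for even $j$ and in $W$ for odd $j$. Since $\Phi$ is self-adjoint,
\begin{equation}\label{EQ Gram}
\ip{s_i}{s_j}=m_{i+j}~,\qquad\text{where}\quad m_k=\ip{s}{\Phi^ks}\in H^0(K^{k-2n+2})~.
\end{equation}
The section $m_k$ vanishes for odd $k$ because $V\perp W$, and for $k<2n-2$ because the degree is negative. The section $m_{2n-2}$ is a constant.

\begin{Definition}
The section $s\in H^0(V\otimes K^{1-n})$ is \emph{normalized} if $m_{2n-2}=1$.
\end{Definition}

If $s$ is normalized, the Gram matrix of $s_0,\dots,s_{2n-2}$ has ones on the antidiagonal and zeros above it. So these sections are independent at every point of $X$, and they span a nondegenerate subbundle. In particular, $s_0,s_2,\dots,s_{2n-2}$ is a frame of $V$.

\begin{Lemma}\label{Lemma normalize}
If $E$ is semistable, then every nonzero $s\in H^0(V\otimes K^{1-n})$ has a normalized multiple.
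\end{Lemma}
\begin{proof}
The subbundle generated by all the $s_j$ is nonzero and invariant, so its degree is at most zero. By Lemma \ref{Lemma degree} its rank is at least $2n-1$, and $s_0,\dots,s_{2n-2}$ are generically independent. Thus $s_0,s_2,\dots,s_{2n-2}$ is generically a basis of $V$. The nonzero section $s$ cannot be orthogonal to this whole basis, so $m_{2n-2}\neq0$.
\end{proof}

\subsection{An open and closed subset}
The next lemma is the heart of the proof.

\begin{Lemma}\label{Lemma open}
If $(\dbar_V,\dbar_W,\eta)$ has a normalized section $s$, then every nearby Higgs bundle structure $(\dbar'_V,\dbar'_W,\eta')$ has a normalized section $s'$ near $s$. It depends continuously on the structure, and smoothly on the parameters of a smooth family.
\end{Lemma}
\begin{proof}
For $z\in X$ and $\xi\in(\Hom(V,W)\otimes K)_z$, consider the equations
\begin{equation}\label{EQ quadrics}
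\ip{v}{(\xi^*\xi)^jv}=\delta_{j,n-1}\qquad(0\leq j\leq n-1)
\end{equation}
for a vector $v$ in the $n$-dimensional space $(V\otimes K^{1-n})_z$. When $\xi=\eta(z)$, the vector $s(z)$ is a solution. The differential of the left side at this solution is $w\mapsto(2\ip{w}{s_{2j}(z)})_j$, which is invertible because the $s_{2j}$ frame $V$. By the implicit function theorem and compactness of $X$, for $\xi$ in a neighborhood of the graph of $\eta$ there is a unique solution $\sigma(\xi)$ near $s(z)$, and $\sigma$ is smooth.

For $\eta'$ near $\eta$, put $s'=\sigma\circ\eta'$. This is a smooth section with the stated dependence on $\eta'$. It satisfies $\ip{s'}{(\Phi')^{2j}s'}=\delta_{j,n-1}$, and the sections $(\Phi')^{2j}s'$ with $0\leq j\leq n-1$ still frame $V$. The bilinear form and the self-adjoint field $\Phi'$ are holomorphic for the new structure, so differentiating these identities gives
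\[2\ip{\dbar_V's'}{(\Phi')^{2j}s'}=0\qquad(0\leq j\leq n-1)~.\]
Therefore $\dbar_V's'=0$, and $s'$ is a normalized section.
\end{proof}

\begin{Theorem}\label{THM open closed}
The subset $\Cc\subset\Mm$ on which $H^0(V\otimes K^{1-n})\neq0$ is open and closed.
\end{Theorem}
\begin{proof}
Consider its preimage in the space of polystable structures. This is closed because the dimension of the kernel of an elliptic operator is upper semicontinuous. It is open by Lemmas \ref{Lemma normalize} and \ref{Lemma open}.
\end{proof}

\subsection{The normal form}\label{sec normal form}
By a \emph{pair} $(U,u)$ we mean an orthogonal bundle $U$ of rank two and a section $u\in H^0(U\otimes K^n)$. From a pair and a point $q=(q_2,\dots,q_{2n-2})\in\Bb$ we build a Higgs bundle as follows. For $0\leq k\leq4n-3$, define $m_k$ by
\begin{equation}\label{EQ moments}
m_{2n-2}=1~,\qquad m_{2n-2+2j}=q_{2j}\quad(1\leq j\leq n-1)~,\qquad m_k=0\ \text{ otherwise.}
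\end{equation}
Let $E_0=\bigoplus_{j=0}^{2n-2}K^{n-1-j}$, let $s_j$ be the inclusion of $K^{n-1-j}$, and give $E_0$ the nondegenerate form $\ip{s_i}{s_j}=m_{i+j}$. Let $p\in H^0(E_0\otimes K^n)$ be the unique section with $\ip{p}{s_j}=m_{2n-1+j}$ for $0\leq j\leq 2n-2$. On the orthogonal sum $E_0\oplus U$, define
\begin{equation}\label{EQ model}
\Phi s_j=s_{j+1}\ \ (j<2n-2)~,\qquad\Phi s_{2n-2}=p+u~,\qquad\Phi w=\ip{w}{u}s_0\ \ (w\in U)~.
\end{equation}
This field is self-adjoint, since for $w,w'\in U$
\[\ip{\Phi s_i}{s_j}=m_{i+j+1}~,\qquad\ip{\Phi s_j}{w}=\delta_{j,2n-2}\ip{u}{w}=\ip{s_j}{\Phi w}~,\qquad\ip{\Phi w}{w'}=0~.\]
Let $V$ be spanned by the $s_j$ with $j$ even, and $W$ by $U$ and the $s_j$ with $j$ odd. As $m_k=0$ for odd $k$, both $W$ and $p$ are orthogonal to $V$. Hence $\Phi$ exchanges $V$ and $W$. We obtain an $\sO(n,n+1)$ Higgs bundle $E(U,u,q)$ with normalized section $s_0$.

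\begin{Proposition}\label{Prop normal form}
\mbox{}
\begin{enumerate}
\item An $\sO(n,n+1)$ Higgs bundle $E$ with a normalized section $s$ is canonically isomorphic to $E(U,u,q)$. Here $U$ is the orthogonal complement of $s_0,\dots,s_{2n-2}$, the section $u$ is the $U$-component of $s_{2n-1}$, and $q_{2j}=\ip{s}{\Phi^{2n-2+2j}s}$.
\item An isomorphism $E(U,u,q)\to E(U',u',q')$ can exist only if $q=q'$. The isomorphisms are then the maps $\pm(\mathrm{Id}_{E_0}\oplus\phi)$, where $\phi:U\to U'$ is a holomorphic isometry with $\phi(u)=u'$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(1) By \eqref{EQ Gram}, the sections $s_0,\dots,s_{2n-2}$ embed $E_0$ isometrically in $E$, and the image contains $V$. Thus $E=E_0\oplus U$ with $U\subset W$. By \eqref{EQ Gram} again, the $E_0$-component of $s_{2n-1}$ is $p$. For $w\in U$ we have $\Phi w\in V\otimes K$ and
\[\ip{\Phi w}{s_j}=\ip{w}{s_{j+1}}=\delta_{j,2n-2}\ip{w}{u}=\ip{w}{u}\ip{s_0}{s_j}\qquad(0\leq j\leq2n-2)~.\]
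Hence $\Phi w=\ip{w}{u}s_0$, and $\Phi$ is given by \eqref{EQ model}.

(2) We have
\begin{equation}\label{EQ V}
V\otimes K^{1-n}=\Oo\oplus K^{-2}\oplus\cdots\oplus K^{2-2n}~,
\end{equation}
so the only normalized sections are $\pm s_0$. After a change of sign, an isomorphism therefore preserves $s_0$, and hence every $\Phi^js_0$. It follows that $q=q'$ and that the isomorphism has the stated form. The converse is clear from \eqref{EQ model}.
\end{proof}

If $I$ is a nontrivial line bundle of order two, then \eqref{EQ V} gives $H^0(V\otimes I\otimes K^{1-n})=0$. So distinct components of $\Cc$ give distinct components of $\Mm(\sSO(n,n+1))$ under \eqref{EQ O and SO}.

By Lemma \ref{Lemma open}, the subbundle $U\subset W$ varies continuously with the Higgs bundle structure. Its topological type is thus locally constant on $\Cc$. If its first Stiefel--Whitney class $sw_1$ vanishes, then the isotropic lines split $U$ as $M\oplus M^{-1}$, and the type is the integer $d=|\deg M|$. Otherwise the type is given by $sw_1$ and $sw_2\in H^2(X,\Z_2)$. This divides $\Cc$ into open and closed subsets of $\Mm$:
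\begin{equation}\label{EQ decomposition}
\Cc=\bigsqcup_{d\geq0}\Cc_d\ \sqcup\bigsqcup_{sw_1\neq0,\ sw_2}\Cc_{sw_1}^{sw_2}~.
\end{equation}

\section{Parameterizing the smooth components $\Xx_d$}\label{sec smooth}

Let $U=M\oplus M^{-1}$ with $\deg M=d>0$. Write $u=\nu+\mu$, where $\nu\in H^0(MK^n)$ and $\mu\in H^0(M^{-1}K^n)$. By \eqref{EQ model}, the restriction of $\Phi$ to $M$ is $\mu s_0$.

\begin{Lemma}\label{Lemma stable}
The Higgs bundle $E=E(U,u,q)$ is stable if $\mu\neq0$, and it is not semistable if $\mu=0$.
\end{Lemma}
\begin{proof}
If $\mu=0$, then $M$ is invariant and has positive degree. Suppose $\mu\neq0$, and let $t$ be a nonzero meromorphic section of $M$. Up to nonzero meromorphic factors, the sequence $t,\Phi t,\dots,\Phi^{2n}t$ is
\[t,\ s_0,\ \dots,\ s_{2n-2},\ p+\nu+\mu~.\]
This is a basis of $E$ over the function field, so $t$ is a cyclic vector.

Let $F$ be an invariant subbundle such that $E/F$ has rank $r$, with $1\leq r\leq2n$. The image of $t$ is cyclic for $E/F$, so the images of the first $r$ terms $t,s_0,\dots,s_{r-2}$ are generically a basis of $E/F$. By Lemma \ref{Lemma degree}, the subbundle $G\subset E/F$ generated by $s_0,\dots,s_{r-2}$ has nonnegative degree. The quotient of $E/F$ by $G$ is a line bundle which receives a nonzero map from $M$. Hence $\deg(E/F)\geq d$, and $\deg F<0$.
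\end{proof}

\begin{Theorem}\label{THM smooth}
Let $n\geq1$ and $0<d\leq n(2g-2)$. Then $\Xx(\sSO(n,n+1))$ has a smooth connected component $\Xx_d$ in which no representation has compact Zariski closure. For every Riemann surface structure $X$ on $S$, it is diffeomorphic to $\Ff_d\times\Bb$, where $\Ff_d$ is a complex vector bundle of rank $d+(2n-1)(g-1)$ over $\Sym^{n(2g-2)-d}(X)$.
\end{Theorem}
\begin{proof}
On $\Cc_d$ the bundle $\det E\cong\det U$ is trivial, so $\Cc_d$ is an open and closed subset of $\Mm(\sSO(n,n+1))$. By Lemma \ref{Lemma normalize}, Proposition \ref{Prop normal form} and Lemma \ref{Lemma stable}, its points are given by $q\in\Bb$ and an isomorphism class of pairs $(M\oplus M^{-1},\nu+\mu)$ with $\mu\neq0$. All of these Higgs bundles are stable and have $\Phi\neq0$.

Since $d>0$, an isometry $M\oplus M^{-1}\to M'\oplus M'^{-1}$ is the same thing as an isomorphism $M\to M'$. Let $D\in\Sym^{n(2g-2)-d}(X)$ be the divisor of $\mu$. There is a unique isomorphism $M\cong K^n(-D)$ which turns $\mu$ into the canonical section of $\Oo(D)$. So the isomorphism classes of pairs are the points of
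\[\Ff_d=\{(D,\nu)\ |\ D\in\Sym^{n(2g-2)-d}(X),\ \nu\in H^0(K^{2n}(-D))\}~.\]
The line bundle $K^{2n}(-D)$ has degree $n(2g-2)+d>2g-2$. By Riemann--Roch, $\Ff_d$ is a holomorphic vector bundle of rank $d+(2n-1)(g-1)$.

The universal divisor and the formulas \eqref{EQ moments} and \eqref{EQ model} give a holomorphic family of Higgs bundles over $\Ff_d\times\Bb$. By Theorem \ref{THM NAH}(2), the bijection $\Ff_d\times\Bb\to\Cc_d$ is thus a holomorphic map of complex manifolds. In particular $\Cc_d$ is connected, so it is a component. A holomorphic bijection between connected complex manifolds is biholomorphic: the dimensions agree by Sard's theorem and invariance of domain, and then \cite[p.~19]{GH} applies. By Theorem \ref{THM NAH}, the corresponding component $\Xx_d$ is smooth, is diffeomorphic to $\Ff_d\times\Bb$, and contains no representation with compact Zariski closure.

Finally, as $X$ varies over Teichm\"uller space, the symmetric products form a smooth fiber bundle and the spaces $\Ff_d\times\Bb$ form a smooth vector bundle over it. Hence the diffeomorphism type of $\Ff_d\times\Bb$ does not depend on $X$.
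\end{proof}

\begin{Remark}
The Higgs bundles of \cite[Section 4]{Col} have $K^{n-1}$ as a summand of $V$, and their bundle $U$ is the summand $M\oplus M^{-1}$ which appears there. So $\Xx_d$ is the same component as in \cite{Col}.
\end{Remark}

\section{The singular components $\Xx_0$ and $\Xx_{sw_1}^{sw_2}$}\label{sec singular}

We now identify the remaining pieces of \eqref{EQ decomposition}. In this section $n\geq2$. Consider the vector bundle
\[\widetilde\Ff_0=\{(M,\mu,\nu)\ |\ M\in\Pic^0(X),\ \mu\in H^0(M^{-1}K^n),\ \nu\in H^0(MK^n)\}\]
over $\Pic^0(X)$, where line bundles are trivialized at a base point. The group $\sO(2,\C)=\C^*\rtimes\Z_2$ acts on it: $\lambda\in\C^*$ sends $(M,\mu,\nu)$ to $(M,\lambda^{-1}\mu,\lambda\nu)$, and the involution sends it to $(M^{-1},\nu,\mu)$.

\begin{Theorem}\label{THM zero}
There is a connected component $\Xx_0$ of $\Xx(\sSO(n,n+1))$ which is homeomorphic to $(\widetilde\Ff_0\git\sO(2,\C))\times\Bb$. No representation in it has compact Zariski closure.
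\end{Theorem}

For $sw_1\neq0$, let $\pi:\widetilde X\to X$ be the associated double cover, with involution $\iota$. The kernel of the norm map $\Pic^0(\widetilde X)\to\Pic^0(X)$ has two components $\Prym^{sw_2}$, labeled by the class $sw_2$ of the orthogonal bundle $\pi_*M$ (see \cite{Mum} and Section \ref{sec flat}).\footnote{These are the two components used in \cite{Col}. The condition $\iota^*M\cong M^{-1}$ alone would also allow the norm of $M$ to be the line bundle of order two which defines the cover.} Let $\Ff_{sw_1}^{sw_2}\to\Prym^{sw_2}$ be the vector bundle with fiber $H^0(\widetilde X,MK_{\widetilde X}^n)$. Its real rank is $(4n-2)(2g-2)$. The group $\Z_2\oplus\Z_2$ acts on it by $(M,\mu)\mapsto(M,-\mu)$ and $(M,\mu)\mapsto(\iota^*M,\iota^*\mu)$. The bundle and the action are constructed in Section \ref{sec flat}.

\begin{Theorem}\label{THM Prym}
For each $sw_1\neq0$ and each $sw_2$, there is a connected component $\Xx_{sw_1}^{sw_2}$ of $\Xx(\sSO(n,n+1))$ which is an orbifold diffeomorphic to $\Ff_{sw_1}^{sw_2}/(\Z_2\oplus\Z_2)\times\Bb$. No representation in it has compact Zariski closure.
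\end{Theorem}

As in Section \ref{sec smooth}, the models vary in locally trivial families over Teichm\"uller space, so we may keep $X$ fixed.

\subsection{Flat models for the pairs}\label{sec flat}
Let $\tau$ be the topological type $d=0$ or a type $(sw_1,sw_2)$ with $sw_1\neq0$, and let $\Cc_\tau$ be the corresponding piece of $\Cc$. For $\rho:\Gamma\to\sO(2)$, let $U_\rho$ be the complexified flat bundle. We define a torus $P$ of representations and a group $\sH\subset\sO(2,\C)$.
\begin{itemize}
\item For $d=0$, put $P=\Hom(\Gamma,\sSO(2))$ and $\sH=\sO(2,\C)$.
\item For $sw_1\neq0$, choose standard generators $a_i,b_i$ of $\Gamma$ such that $sw_1$ is nonzero on $a_1$ only, and fix a reflection $\epsilon\in\sO(2)$. Let $P$ be the set of $\rho$ of type $\tau$ with $\rho(a_1)=\epsilon$, and let $\sH=\{\pm1,\pm\epsilon\}$ be the centralizer of $\epsilon$. The surface relation reads $\rho(b_1)^2=1$, and the sign of $\rho(b_1)=\pm1$ records $sw_2$. So $P\cong\sSO(2)^{2g-2}$.
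\end{itemize}
The bundles $U_\rho$ are polystable of degree zero, so $H^1(U_\rho\otimes K^n)=0$. The pairs $(U_\rho,u)$ with $\rho\in P$ therefore form a smooth vector bundle $\Yy\to P$ of complex rank $(4n-2)(g-1)$. The group $\sH$ acts on $\Yy$ by changing the frame at the base point.

These are the spaces in the two theorems. For $d=0$ we have $P=\Pic^0(X)$ and $U_\rho=M\oplus M^{-1}$, so $\Yy=\widetilde\Ff_0$ with the stated action. For $sw_1\neq0$, the restriction of $\rho$ to $\pi_1(\widetilde X)$ is $\chi\oplus\chi^{-1}$ for a unitary character $\chi$. The characters which occur, for one of the two values of $sw_2$, are those with $\chi(a_1^2)=1$ and $\chi(\gamma a_1\gamma a_1^{-1})=1$ for all $\gamma\in\pi_1(\widetilde X)$. These conditions say that the flat line bundle $M$ of $\chi$ has trivial norm. Moreover $U_\rho=\pi_*M$, and $\epsilon$ exchanges $M$ and $\iota^*M$. So $P=\Prym^{sw_2}$ and $\Yy=\Ff_{sw_1}^{sw_2}$ with the stated action.

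\begin{Lemma}\label{Lemma flat}
\mbox{}
\begin{enumerate}
\item The isomorphisms between the pairs given by $y,y'\in\Yy$ are the elements of $\sH$ which send $y$ to $y'$.
\item A continuous (respectively smooth) family of pairs of type $\tau$ is locally induced by a continuous (respectively smooth) map to $\Yy$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Holomorphic maps between flat unitary bundles on $X$ are parallel. So a holomorphic isometry $U_\rho\to U_{\rho'}$ is an element of $\sO(2,\C)$ which conjugates $\rho$ to $\rho'$. If $sw_1\neq0$, it must commute with $\epsilon$.

(2) Identify the underlying smooth orthogonal bundles locally with a fixed $U_\rho$, with flat connection $\nabla$. The skew endomorphisms of $U_\rho$ form a flat unitary line bundle, and they commute with each other. An orthogonal holomorphic structure is $\nabla^{0,1}+\beta$ for a $(0,1)$-form $\beta$ with values in this line bundle. By Hodge theory $\beta=\alpha+\dbar f$ with $\alpha$ harmonic, where $\alpha$ and $f$ depend linearly and continuously on $\beta$. The isometry $e^f$ turns the structure into $\nabla^{0,1}+\alpha$, which is induced by the flat $\sO(2)$-connection $\nabla+\alpha+\bar\alpha$. The holonomy of this connection depends smoothly on $\alpha$. If $sw_1\neq0$, we bring it into $P$ by rotating the frame at the base point, which can locally be done smoothly in $\alpha$.
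\end{proof}

\subsection{Polystability}

\begin{Lemma}\label{Lemma polystable}
Let $U$ have type $\tau$. Then $E=E(U,u,q)$ is polystable if and only if $u=0$ or $\ip{u}{u}\not\equiv0$. If $sw_1\neq0$, then $E$ is always an orthogonal sum of pairwise nonisomorphic stable Higgs bundles.
\end{Lemma}
\begin{proof}
By Lemma \ref{Lemma flat}, $U$ is a polystable vector bundle. Let $F\subset E$ be invariant, and let $G\subset E/F$ be generated by $s_0,\dots,s_{2n-2}$. The quotient of $E/F$ by $G$ is a quotient of $U$, so it has nonnegative degree. If $r\leq2n-1$ is the rank of $G$, Lemma \ref{Lemma degree} gives
\[-\deg F=\deg(E/F)\geq r(2n-1-r)(g-1)\geq0~.\]
Thus $E$ is semistable. If $\deg F=0$, then either $r=0$ and $E_0\subset F$, or $r=2n-1$ and $F$ has rank at most two.

Suppose $\deg F=0$. Then $F^\perp\cong(E/F)^*$ is also invariant of degree zero. Since $2n+1\geq5$, one of $F$ and $F^\perp$ contains $E_0$, and the other lies in $U$. By \eqref{EQ model}, a subbundle of $U$ is invariant exactly when it is orthogonal to $u$. So the invariant subbundles of degree zero are precisely the bundles $N$ and $N^\perp$, where $N\subset U$ has degree zero and $\ip{N}{u}=0$.

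If $u=0$, this list shows that $E_0$ is stable, so $E=E_0\oplus U$ is polystable. If $u\neq0$, let $N$ be the unique line subbundle of $U$ orthogonal to $u$. There are two cases.
\begin{itemize}
\item Suppose $\ip{u}{u}\equiv0$. Then $N$ is isotropic, so $U\cong N\oplus N^{-1}$ and $\deg N=0$. As $N\subset N^\perp$, the list contains no complement of $N$, and $E$ is not polystable.
\item Suppose $\ip{u}{u}\not\equiv0$. If $\deg N<0$, then $E$ is stable. If $\deg N=0$, the form on $N$ is a nonzero section of the degree zero bundle $N^{-2}$, so it vanishes nowhere. Then $E=N\oplus N^\perp$, and $N^\perp$ is stable.
\end{itemize}

Finally let $sw_1\neq0$. Then $U$ has no isotropic line subbundle, so the first case does not occur. If $U$ is not stable, it is therefore an orthogonal sum of two line bundles. These have trivial squares and nontrivial product $\det U$, so they are not isomorphic. The summands $E_0$ and $N^\perp$ have rank at least three, and the last claim follows.
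\end{proof}

\subsection{Proofs of Theorems \ref{THM zero} and \ref{THM Prym}}
Let $\Yy^{ps}\subset\Yy$ be the subset on which $u=0$ or $\ip{u}{u}\not\equiv0$. By Proposition \ref{Prop normal form} and Lemmas \ref{Lemma normalize}, \ref{Lemma flat} and \ref{Lemma polystable}, the family $E(U,u,q)$ defines a bijection
\begin{equation}\label{EQ homeo}
(\Yy^{ps}/\sH)\times\Bb\longrightarrow\Cc_\tau~.
\end{equation}
It is continuous by Remark \ref{Rem families}. Near any Higgs bundle structure representing a point of $\Cc_\tau$, the data $(U,u,q)$ form a continuous family by Lemma \ref{Lemma open}. So the inverse is continuous by Lemma \ref{Lemma flat}(2), and \eqref{EQ homeo} is a homeomorphism. Since $n\geq2$, we have $\Phi s_0=s_1\neq0$, so no representation corresponding to $\Cc_\tau$ has compact Zariski closure.

\begin{proof}[Proof of Theorem \ref{THM zero}]
Here $\ip{u}{u}=2\mu\nu$, so $\Yy^{ps}$ is the set on which $\mu$ and $\nu$ are both zero or both nonzero. The quotient map $\widetilde\Ff_0\to\widetilde\Ff_0\git\C^*$ sends $(M,\mu,\nu)$ to $M$ and the decomposable tensor $\mu\otimes\nu\in H^0(M^{-1}K^n)\otimes H^0(MK^n)$. The fibers of its restriction to $\Yy^{ps}$ are the $\C^*$-orbits. This restriction is a topological quotient map, because it is already proper and surjective on the subset $\|\mu\|=\|\nu\|$. Dividing by $\Z_2$ gives $\Yy^{ps}/\sH\cong\widetilde\Ff_0\git\sO(2,\C)$. This space is connected, being an image of $\widetilde\Ff_0$. So the open and closed set $\Cc_0$ is a component, and Theorem \ref{THM NAH} applies.
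\end{proof}

\begin{proof}[Proof of Theorem \ref{THM Prym}]
Here $\Yy^{ps}=\Yy$ is connected, so $\Cc_\tau$ is a component of $\Mm$. By \eqref{EQ O and SO} it gives a component of $\Mm(\sSO(n,n+1))$. Theorem \ref{THM NAH}(3) applies at each of its points by Lemma \ref{Lemma polystable}.

Fix $(y,q)\in\Yy\times\Bb$. By Lemma \ref{Lemma open}, Proposition \ref{Prop normal form}(1) and Lemma \ref{Lemma flat}, every smooth deformation of the corresponding Higgs bundle is locally induced by a smooth map to $\Yy\times\Bb$ through $(y,q)$. By Proposition \ref{Prop normal form}(2) and Lemma \ref{Lemma flat}(1), two such maps differ by a locally constant element of the finite group $\sH$. This element is trivial once the identification at the base point is fixed. So the family over $\Yy\times\Bb$ is universal at $(y,q)$. The same two statements identify $\Aut(V,W,\eta)/\{\pm1\}$ with the stabilizer of $y$ in $\sH$. Hence \eqref{EQ homeo} is a diffeomorphism of orbifolds.
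\end{proof}

\end{document}
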